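\documentclass[10pt]{llncs}
\usepackage{amssymb,amsmath}

\newtheorem{fact}{Fact}
\newcommand{\layer}{\mathtt{layer}}
\newcommand{\probe}{\mathtt{probe}}
\newcommand{\push}{\mathtt{push}}
\newcommand{\trim}{\mathtt{trim}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Ex}{\mathrm{E}}

\begin{document}

\title{Layers of Maxima: Optimal Time in Four Dimensions
and Faster Algorithms in All Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that for every constant $d\ge 4$ the layers of maxima of $n$ points in
$\mathbb{R}^d$ can be computed in $O(n\log^{d-3}n)$ expected time. The previous
bound was $O(n\log^{d-2}n\log\log n)$, and the new one equals the best
published bound for finding the first layer alone. In four dimensions we obtain
$O(n\log n)$ expected time and $O(n)$ expected space, which is optimal when
coordinates are accessed by comparisons. The main tool is a deterministic
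reduction from computing layers to static emptiness queries that is valid in
every partial order.
\end{abstract}

\section{Introduction}

For points $p$ and $q$ we write $p\succeq q$ if no coordinate of $p$ is smaller
than the same coordinate of $q$. If also $p\ne q$, then $p$ \emph{dominates}
$q$. The undominated points of a finite set $S\subset\mathbb{R}^d$ are its
\emph{maxima}. Removing the maxima repeatedly, until no point is left, splits
$S$ into \emph{layers}, and the \emph{layers-of-maxima} problem asks for the
layer of every point. Equivalently, it asks for the length of the longest
dominance chain that ends at each point. Under the name \emph{non-dominated
sorting} this is a basic step of multi-objective optimization~\cite{DPAM02}.
In this paper we solve the problem in optimal time for $d=4$ and save a factor
of $\log n\log\log n$ for every constant $d\ge4$.

{\bf Previous and Related Work.}
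Kung, Luccio, and Preparata~\cite{KLP75} proved that finding the maxima takes
$\Omega(n\log n)$ comparisons already in the plane. They gave an
$O(n\log^{d-2}n)$ algorithm for $d\ge3$. The best published bound for $d\ge4$
is the $O(n\log^{d-3}n)$ expected time of Chan, Larsen, and
P\u{a}tra\c{s}cu~\cite{CLP11}. Their offline dominance reporting algorithm was
derandomized in~\cite{ACT14}.

Algorithms for all layers have lagged behind. In three dimensions the time
$O(n\log n)$ was reached by Buchsbaum and Goodrich~\cite{BG04}, almost thirty
years after it was reached for the maxima. Nekrich~\cite{N11} reduced it on the
word RAM to $O(n(\log\log n)^3)$, or $O(n(\log\log n)^2)$ in expectation. Both
algorithms use point location among planar staircases and are specific to
$d=3$. For general $d$, divide and conquer takes $O(n\log^{d-1}n)$
time~\cite{J03,BS14}. With van Emde Boas trees this becomes
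$O(n\log^{d-2}n\log\log n)$~\cite{B19}; see also the chaining algorithms
of~\cite{AO05}. We know of no better published bound for any $d\ge4$.

{\bf Our Results.}
We give a Las Vegas algorithm that takes $O(n\log^{d-3}n)$ expected time for
every constant $d\ge4$. It reads the input only through the comparisons of an
initial sort, and then runs on a RAM with words of $\Theta(\log n)$ bits. For
$d=4$ it therefore meets the lower bound of~\cite{KLP75}. We do not claim
optimality for $d\ge5$ or for integer inputs.

The improvement comes from a statement that involves no geometry. Consider a
sequence of $n$ elements of a partial order. Suppose that any subset can be
preprocessed in time $P$ per element so that a member lying above a query
element, if one exists, is found in time $Q$. The logarithmic
method~\cite{BS80} then finds the first layer of the sequence in
$O(n(P+Q)\log n)$ time, and a binary search among the layers finds all of them
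in $O(nP\log n+nQ\log^2n)$ time. We show that $O(n(P+Q)\log n)$ time suffices
for all layers. This reduction is deterministic and treats the static structure
as a black box. Any improvement of static dominance searching in $d-1$
dimensions thus carries over to layers in $d$ dimensions.

{\bf Overview.}
We sweep along one coordinate (section~\ref{sec:sweep}). From
Nekrich~\cite{N11} we take the following plan: keep a rarely updated boundary
for every $g$ consecutive layers, store the boundaries in a structure with fast
queries and slow updates, and use it to approximate the layer of a new point.
Section~\ref{sec:blocks} describes such structures.

The boundaries of~\cite{N11} are planar curves. In section~\ref{sec:bound} we
construct boundaries in an arbitrary partial order, charging each update to its
own chain of $g$ elements. We use them with $O(\log\log n)$ different gaps $g$
at once. A larger gap means fewer updates, which lets us afford faster queries.
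Improving an approximation from error about $g^{5/4}$ to error about $g$ then
takes only $O(\log n/\log g+\log g)$ static queries, and these costs add up to
$O(\log n)$.

For $d=4$ this leaves an extra factor $\log\log n$. It is removed with the
sampling structure of section~\ref{sec:three}. The algorithms are assembled in
section~\ref{sec:fin}. Logarithms are binary, and $n$ is assumed to be
sufficiently large.

\section{Sweep Algorithm}
\label{sec:sweep}

We first replace coordinates by ranks in $[n]=\{1,\ldots,n\}$. To rank the
$i$-th coordinate, we sort the points lexicographically by
$(p_i,p_1,\ldots,p_d)$. Then $p$ dominates $q$ if and only if $p$ has the larger
rank in every coordinate. So after $O(n\log n)$ time we may assume that
$S\subset[n]^d$ and that no two points agree in any coordinate. List the points
by decreasing last coordinate and drop that coordinate. For the resulting
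sequence $a_1,\ldots,a_n$ in $[n]^{d-1}$,
\begin{equation}\label{eq:layer}
 \layer(a_t)=1+\max\{\layer(a_i)\mid i<t,\ a_i\succeq a_t\},
\end{equation}
where $\max\emptyset=0$.

More generally, (\ref{eq:layer}) defines the \emph{layers of a sequence} for
any reflexive and transitive relation $\succeq$. We work in this generality
unless coordinates are mentioned. The element $a_t$ is processed in \emph{step}
$t$, and \emph{time} $\tau$ is the moment after step $\tau$. At any time, let
$f(q)$ be the largest layer of a processed element $a\succeq q$, or $0$ if there
is none. Step $t$ must compute $f(a_t)$ as of time $t-1$. If this value is
positive, the step also records an element that attains it as the
\emph{parent} of $a_t$. The parent lies in layer $\layer(a_t)-1$.

A set $A$ \emph{covers} $q$ if $a\succeq q$ for some $a\in A$. A \emph{covering
query} returns such an $a$ or reports that none exists. A \emph{static
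structure with costs $(P,Q,M)$} can be built for any nonempty set $A$ of our
elements in $O(|A|P)$ time, occupies $O(|A|M)$ words, and answers a covering
query in $O(Q)$ time. Here $P,Q,M\ge1$ depend on $n$.

A randomized structure must always answer correctly, and must meet its bounds in
expectation for every fixed $A$ and $q$. Its space bound can be made worst-case
by repeating the construction until the space is at most twice the bound on its
expectation. This at most doubles the expected construction and query times.

\section{Trading Update Time for Query Time}
\label{sec:blocks}

We use the logarithmic method of Bentley and Saxe~\cite{BS80} with a variable
base $F=2^\varphi$, $\varphi\ge1$. Put $m_F=1+\lfloor(\log n)/\varphi\rfloor$.
Write the time $\tau$ in base $F$. Every position $h$ with a nonzero digit
defines an interval of steps
\[
 \bigl(\,F^{h+1}\lfloor\tau/F^{h+1}\rfloor,\;
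        F^{h}\lfloor\tau/F^{h}\rfloor\,\bigr],
\]
which we call an \emph{$F$-block} of time $\tau$.

\begin{fact}\label{fact:blocks}
(a) The $F$-blocks of time $\tau$ partition $[1,\tau]$, and there are at most
$m_F$ of them.
(b) Step $\tau$ creates one new $F$-block. It ends at $\tau$ and replaces the
blocks that it contains.
(c) Every step lies in fewer than $Fm_F$ of the $F$-blocks ever created.
(d) An $F$-block is the union of at most $\varphi$ current $2$-blocks, which
remain current as long as it does.
\end{fact}
\begin{proof}
Parts (a) and (b) describe a counter in base $F$. For (c), the step and the
position $h$ determine the left end of the block, and the digit has $F-1$
possible values. For (d), take the $2$-blocks given by the bits of the
digit.\qed
\end{proof}

A \emph{family of size $N$} consists of initially empty sets $X_1,\ldots,X_N$
that receive at most $N$ insertions in total during the sweep. For an interval
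$I$, let $X_j(I)$ be the set of elements inserted into $X_j$ during the steps in
$I$. The operation $\probe(j,I,q)$, where $I$ is a current $F$-block, is a
covering query for $q$ on $X_j(I)$. Sets with $j>N$ are regarded as empty.

We keep a static structure for every nonempty $X_j(I)$. The insertions are
listed chronologically, so those of a new block form a suffix of the list. We
group them by $j$ with an array, build the new structures, and delete the ones
they replace. For a fixed $j$ the structures form a stack. We keep it in a
resizable array, together with a bit mask of the digit positions present. The
structure for $X_j(I)$ is then found in $O(1)$ time by counting bits with a
look-up table. Fact~\ref{fact:blocks}(c) gives the following.

\begin{lemma}\label{lem:blocks}
Given a static structure with costs $(P,Q,M)$, a family of size $N$ can be
maintained in $O(NM)$ space so that a probe takes $O(Q)$ time. The maintenance
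takes $O(1)$ time per step and $O(NFm_FP)$ further time in total.
\end{lemma}

When insertions are very rare, a table is enough.

\begin{lemma}\label{lem:table}
Weighted points of $[n]^3$ can be inserted in $O((Fm_F)^3)$ expected time and
space each, so that the largest weight of a stored point $p\succeq q$ is found
in $O(m_F^3)$ expected time.
\end{lemma}
\begin{proof}
Write integers with $m_F$ digits in base $F$. Let $V(x)$ be the set of nonempty
prefixes of $x$. Let $U(x)$ be the set of strings obtained from such a prefix by
decreasing its last digit. Then $x\ge x'$ if and only if $U(x)$ meets
$V(x'-1)$. We use a hash table that keeps the largest weight entered under each
key. The weight of $p$ is entered under all keys in
$U(p_1)\times U(p_2)\times U(p_3)$. A query reads all keys in
$V(q_1-1)\times V(q_2-1)\times V(q_3-1)$.\qed
\end{proof}

\section{Sparse Boundaries}
\label{sec:bound}

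{\bf Construction.}
Fix an integer $g\ge1$, called the \emph{gap}. We maintain sets
$B_1,B_2,\ldots$, called \emph{boundaries}, by the following rule.
\begin{quote}
Suppose that $\layer(a_t)=(j+1)g-1$ for some $j\ge1$ and that $B_j$ does not
cover $a_t$. Then follow $g-1$ parent pointers from $a_t$, and insert the
element reached into $B_j$.
\end{quote}
The inserted element lies in layer $jg$. The insertion belongs to step $t$,
although the element may be much older. Nothing is ever deleted.

\begin{lemma}\label{lem:bound}
(a) The boundaries form a family of size $\lfloor n/g\rfloor$.
(b) At every time and for every $q$ there is an integer $J_g(q)\ge0$ such that
$B_j$ covers $q$ if and only if $j\le J_g(q)$. It satisfies
\begin{equation}\label{eq:approx}
 J_g(q)\,g\;\le\; f(q)\;\le\;(J_g(q)+2)\,g-2 .
\end{equation}
In particular, $J_1(q)=f(q)$.
\end{lemma}
\begin{proof}
(a) Associate with an insertion into $B_j$ the chain of $g$ elements that leads
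from the inserted element to $a_t$. Before the insertion $B_j$ covers no element
of this chain, since otherwise it would cover $a_t$. Afterwards it covers all of
them. Hence the chains of one boundary are disjoint. They lie in layers
$jg,\ldots,(j+1)g-1$, so chains of different boundaries are disjoint as well.
There are thus at most $n/g$ insertions. Also, $B_j$ is empty if $jg>n$.

(b) If $B_j$ covers $q$, then $f(q)\ge jg$. Conversely, suppose that
$f(q)\ge(j+1)g-1$. Following parents, we find a processed element $a\succeq q$
in layer $(j+1)g-1$ exactly. By the rule, $B_j$ has covered $a$ ever since $a$
was processed, so it covers $q$. The two implications show that $B_j$ covers $q$
whenever $B_{j+1}$ does, and they give~(\ref{eq:approx}).\qed
\end{proof}

{\bf Passing to a Smaller Gap.}
Suppose that we know $J'=J_{Fg}(q)$ and want $J=J_g(q)$. Applying
(\ref{eq:approx}) to both gaps gives $J'Fg<(J+2)g$ and $Jg<(J'+2)Fg$. Therefore
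\begin{equation}\label{eq:window}
 u\le J\le u+2F,\qquad\text{where } u=\max(0,\,J'F-1).
\end{equation}
We give two ways of searching this window. In both, the $B_j$ are the boundaries
of gap $g$, and blocks are $F$-blocks. The first way is meant for small $F$.

\begin{lemma}\label{lem:walk}
Given $J_{Fg}(q)$, we can find $J_g(q)$ with at most $m_F+2F$ probes to the
family $(B_j)$.
\end{lemma}
\begin{proof}
Set $j=u$ and visit the blocks $I_1,I_2,\ldots$ from the oldest to the newest.
In block $I_r$, increment $j$ as long as $\probe(j+1,I_r,q)$ finds an element.

Let $J^{(r)}$ be the value of $J_g(q)$ at the time when $I_r$ ends, and let
$J^{(0)}=0$. These values are nondecreasing. We claim that $j=\max(u,J^{(r)})$
when we leave $I_r$. Assume this for $r-1$. Every index $i$ probed in $I_r$
exceeds $J^{(r-1)}$, so the elements inserted into $B_i$ before $I_r$ do not
cover $q$. By Lemma~\ref{lem:bound}(b), applied at the end of $I_r$, the probe
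succeeds exactly when $i\le J^{(r)}$. This proves the claim. By
(\ref{eq:window}) we finish with $j=J$ after at most $2F$ successful probes, and
one probe fails in each block.\qed
\end{proof}

For large $F$ we replace the term $2F$ by $O(\log F)$. A binary search would
visit every block in every iteration. We avoid this with the following bound,
which is due to Gao et al.~\cite{GGKLS90} for tests by unary predicates. We need
threshold tests and a bound on the running time, so a proof is included in
Appendix~A.

\begin{lemma}\label{lem:max}
The maximum of $m\ge1$ unknown integers $v_1,\ldots,v_m\in[0,2^b)$ can be found
deterministically with $O(m+b)$ tests of the form ``$v_i\ge x$?'' and $O(m+b)$
further time.
\end{lemma}

A probe to $B_j$ is not a threshold test, because within a single block
$B_{j+1}$ may cover $q$ while $B_j$ does not. We therefore use the sets
\[
 C_j=B_j\cup B_{j+1}\cup\cdots\cup B_{j+2F-1},\qquad j\ge1 .
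\]
An insertion into a boundary causes at most $2F$ insertions into these sets, all
in the same step. So $(C_j)$ is a family of size at most $2Fn/g$.

\begin{lemma}\label{lem:jump}
Given $J_{Fg}(q)$, we can find $J_g(q)$ with $O(m_F+\log F)$ probes to the
family $(C_j)$ and $O(m_F+\log F)$ further time.
\end{lemma}
\begin{proof}
At time $0$ the answer is $0$. Otherwise, for each block $I$ let
\[
 v_I=\max\bigl(\{u\}\cup\{i\mid B_i(I)\text{ covers }q\}\bigr).
\]
By (\ref{eq:window}) we have $u\le v_I\le u+2F$ and $J=\max_I v_I$. Let $j>u$.
Then $j+2F-1\ge J$, so $C_j$ includes every $B_i$ with $i\ge j$ that covers $q$.
Hence $C_j(I)$ covers $q$ if and only if $v_I\ge j$. Now apply
Lemma~\ref{lem:max} to the numbers $v_I-u$.\qed
\end{proof}

\section{Fast Updates in Three Dimensions}
\label{sec:three}

In this section the elements are points of $[n]^3$, no two of which agree in a
coordinate. For $F\le\sqrt{\log n}$ we reduce the cost of an insertion in
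Lemma~\ref{lem:blocks} to $O(\log n)$, with probes that take $O(\log\log n)$
time. As in the offline algorithm of~\cite{CLP11}, one point location in a
random sample serves $\Theta(\log\log n)$ binary levels. Merging of shallow
cuttings appears in~\cite{ACT14}, and pointers from the cells of a union to the
cells of its parts appear in~\cite{N21}. We need a version that works under
insertions, for many sets at once.

{\bf Corners.}
A \emph{position} is a point $c\in\{0,\ldots,n\}^3$. Let $\Up(c)$ be the set of
points that exceed $c$ in all three coordinates. Thus $p\succeq q$ if and only
if $p\in\Up(q-(1,1,1))$. A position $c$ is \emph{free} for a set $R$ if
$R\cap\Up(c)=\emptyset$. The minimal free positions are the \emph{corners} of
$R$.

For a free position $c$, let $\push_R(c)$ be obtained by decreasing first $y$,
then $x$, and then $z$, each as far as possible while the position stays free. A
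coordinate that cannot be decreased remains so when the others decrease. Hence
$\push_R(c)$ is a corner, and $\Up(c)\subseteq\Up(\push_R(c))$. The only corner
of the empty set is the origin.

We use the partially persistent predecessor structure of Chan~\cite{C13}. For a
subset of $\{1,\ldots,U\}$ it supports insertions and deletions in
$O(\log\log U)$ expected amortized time, and predecessor queries in any past
version in $O(\log\log U)$ expected time. Its space is linear in the number of
updates. The following lemma is standard.

\begin{lemma}\label{lem:corner}
A set $R$ has at most $2|R|+1$ corners. In $O(1+|R|\log\log n)$ expected time we
can list them and build a structure of size $O(1+|R|)$ that, given a position
$c$, returns either a point of $R\cap\Up(c)$ or the corner $\push_R(c)$. A query
takes $O(\log\log n)$ expected time, and $O(1)$ time if $R=\emptyset$.
\end{lemma}
\begin{proof}
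Let $z$ decrease, and consider the $xy$-projections of the points of $R$ that
are higher than $z$. Let $(x_1,y_1),\ldots,(x_k,y_k)$ be their maxima from left
to right, and put $x_0=y_{k+1}=0$. The minimal free positions in the plane are
the \emph{notches} $(x_i,y_{i+1})$, $0\le i\le k$. A new point either changes
nothing, or it removes some consecutive notches and creates two. Give each notch
as third coordinate the height of the point that removes it, or $0$ if it is
never removed. This yields at most $2|R|+1$ positions, each of which is a
corner.

Given $c$, take the notch $(x_i,y_{i+1})$ with the largest $x_i\le c_1$ among
those present at $z=c_3$. If $y_{i+1}>c_2$, then the point that projects to
$(x_{i+1},y_{i+1})$ lies in $\Up(c)$. Otherwise $c$ is free, and $\push_R(c)$ is
the corner of this notch. Every corner $c$ equals $\push_R(c)$, so the list is
complete. We keep the notches, encoded as integers in lexicographic order, in
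the persistent structure, and their records in a hash table. The version for
$z=c_3$ is found by a second predecessor search.\qed
\end{proof}

In particular, three-dimensional points have a static structure with costs
$(\log\log n,\log\log n,1)$.

{\bf Sampling.}
Let $s$ be the largest power of two that is at most $\log n$. Fix a set $A$, and
let $R$ contain each point of $A$ independently with probability $1/s$. Write
$k_c=|A\cap\Up(c)|$. Part (b) below is an instance of the Clarkson--Shor
bound~\cite{CS89}.

\begin{lemma}\label{lem:sample}
(a) For a fixed position $c$, we have $k_c\cdot\Pr[c\text{ is free for }R]\le s$.

\noindent
(b) The expected sum of $k_c$ over all corners $c$ of $R$ is $O(|A|)$.

\noindent
(c) Suppose that membership in $R$ has been revealed for some points, and that
the points revealed not to be in $R$ are exactly those of $A\cap\Up(c)$. Let
$A'\subseteq A$ be fixed and $c'=\push_{R\cap A'}(c)$. Then the conditional
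expectation of $|A'\cap\Up(c')|$ is at most $|A'\cap\Up(c)|+3s$.
\end{lemma}
\begin{proof}
(a) The left side equals $k_c(1-1/s)^{k_c}\le k_ce^{-k_c/s}\le s$.

(b) The $i$-th \emph{blocker} of $c$ is the point of $A$, if there is one, that
agrees with $c$ in coordinate $i$ and exceeds $c$ in the other two. A position
$c$ is a corner of $R$ if and only if it is free and, for each $i$ with $c_i>0$,
its $i$-th blocker exists and is in $R$. At sampling rate $\rho$ this has
probability $\pi_\rho(c)=\rho^{\delta}(1-\rho)^{k_c}$, where $\delta\le3$ counts
the positive coordinates, or $\pi_\rho(c)=0$ if a required blocker does not
exist. Since $1-\rho\le(1-\rho/2)^2$, and by Lemma~\ref{lem:corner},
\begin{equation}\label{eq:cs}
 \pi_{1/s}(c)\le 8e^{-k_c/(2s)}\,\pi_{1/(2s)}(c),
 \qquad \sum_c\pi_{1/(2s)}(c)\le 1+|A|/s .
\end{equation}
As $ke^{-k/(2s)}\le s$, the expected sum is at most $8(s+|A|)$. This suffices if
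$|A|\ge s$. Otherwise use that $k_c\le|A|$ and that the expected number of
corners is at most $3$.

(c) Perform the push in unit steps. Each attempted step would bring at most one
new point of $A'$ into the orthant. That point is either known to be in $R$ or
not yet revealed, and we reveal it. With conditional probability at least $1/s$
it is in $R$, which ends the movement in this coordinate. Hence each of the
three movements admits at most $s$ points in expectation.\qed
\end{proof}

The hypothesis of (c) holds if we condition on a fixed position being a corner
of $R$. When $A'=A$, it also holds for $c'$ after the revelations made in the
proof, so (c) can be applied a second time.

{\bf Packed Lists.}
The dynamic fusion node of P\u{a}tra\c{s}cu and Thorup~\cite{PT14} stores up to
$\log n$ word-size integers in linear space, and supports insertions and rank
queries in $O(1)$ time.

\begin{fact}\label{fact:pack}
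A list of $k$ points can be preprocessed in $O(1+k)$ time and space so that a
covering query takes $O(1+k/s)$ time.
\end{fact}
\begin{proof}
Split the list into $\lceil k/s\rceil$ groups of at most $s$ points. For each
group and each coordinate store a fusion node. For each $r$, store also a bit
mask of the points whose rank in that coordinate is at least $r$. Three rank
queries select three masks. Their conjunction marks the points $p\succeq q$ of
the group.\qed
\end{proof}

{\bf The Data Structure.}
Consider a family of size $N\le n$ that receives at most one insertion per step,
and let $F=2^\varphi\le\sqrt{\log n}$. Every insertion is sampled independently
with probability $1/s$. Let $R_j(I)$ be the sampled part of $X_j(I)$. We store
the following.
\begin{enumerate}
\item For every current $2$-block $H$ and every $j$ with $X_j(H)\ne\emptyset$:
the structure of Lemma~\ref{lem:corner} for $R_j(H)$, and for each corner $c$
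its \emph{conflict list} $X_j(H)\cap\Up(c)$, preprocessed by
Fact~\ref{fact:pack}.
\item For every current $F$-block $I$ and every $j$ with $R_j(I)\ne\emptyset$:
the structure of Lemma~\ref{lem:corner} for $R_j(I)$. For each corner $c$ and
each current $2$-block $H\subseteq I$ with $X_j(H)\ne\emptyset$, we store a
pointer to $\push_{R_j(H)}(c)$. These corners have no conflict lists.
\end{enumerate}
The structures are addressed as in section~\ref{sec:blocks}.

{\bf Probes.}
To answer $\probe(j,I,q)$, let $A=X_j(I)$, $R=R_j(I)$, and $c=q-(1,1,1)$. If
$R\cap\Up(c)$ contains a point, we return it. Otherwise we obtain
$c'=\push_R(c)$ and follow its at most $\varphi$ pointers. (If $R=\emptyset$,
all corners involved are the origin and no pointers are needed.) In a $2$-block
$H$ we reach a corner $c''$ with $\Up(c)\subseteq\Up(c'')$. Its conflict list
thus contains every $p\in X_j(H)$ with $p\succeq q$, and we query this list.

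Count the length of the list as $0$ if $c$ is not free. Apply
Lemma~\ref{lem:sample}(a), then part (c) with $A'=A$, and then part (c) with
$A'=X_j(H)$. The expected length is at most $s+3s+3s$. So each $2$-block costs
$O(1)$ expected time, and the probe takes
$O(\log\log n+\varphi)=O(\log\log n)$ expected time.

{\bf Updates.}
In step $\tau$ we construct item~1 for all intervals $(\tau-2^h,\tau]$ such that
$2^h$ divides $\tau$, in order of increasing $h$. The last of them is the new
$2$-block. The case $h=0$ takes $O(\log\log n)$ expected time if there is an
insertion, and $O(1)$ time otherwise. For $h>0$ the structures of both halves
are available, and we delete them after use.

Fix an interval $H$ and an index $j$ with $A=X_j(H)\ne\emptyset$. Let
$R=R_j(H)$, and let $A'$ and $A''$ be the parts of $A$ in the two halves. We
compute the corners of $R$. A corner $c$ is free for $R\cap A'$, so we can
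obtain $A'\cap\Up(c)$ by scanning the conflict list of $\push_{R\cap A'}(c)$. We
do the same for $A''$. Given that $c$ is a corner, the two scanned lists have
expected total length at most $k_c+6s$ by Lemma~\ref{lem:sample}(c). Their total
length is also at most $|A|$. By Lemma~\ref{lem:sample}(b), scanning and packing
take expected time
\[
 O\bigl(|A|+(1+|A|/s)\min(s,|A|)\bigr)=O(|A|).
\]
The calls to Lemma~\ref{lem:corner} take $O(1+(|A|/s)\log\log n)=O(|A|)$
expected time. Every insertion lies in $O(\log n)$ intervals $H$, so item~1
costs $O(N\log n)$ in total.

Item~2 is built from scratch for each new $F$-block. We use a chronological list
of the sampled insertions, so the other insertions are not touched. A nonempty
set $R_j(I)$ has at most $3|R_j(I)|$ corners, each with at most $\varphi$
pointers. The pointers stay valid by Fact~\ref{fact:blocks}(d). By
Fact~\ref{fact:blocks}(c) the expected total cost is
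\[
 O\bigl((N/s)\cdot Fm_F\cdot\varphi\log\log n\bigr)
 =O(NF\log\log n)=O(N\log n).
\]
The space is bounded in Appendix~B.

\begin{lemma}\label{lem:three}
Let $F\le\sqrt{\log n}$. Consider a family of size $N\le n$ of
three-dimensional points, with at most one insertion per step, and suppose that
the insertions and probes do not depend on the random bits of the structure.
Then a probe takes $O(\log\log n)$ expected time. The maintenance takes $O(1)$
time per step and $O(N\log n)$ further expected time in total. The expected
maximum space is $O(n)$.
\end{lemma}

\begin{lemma}\label{lem:static}
For every constant $k\ge4$, points of $[n]^k$ with distinct coordinates have a
randomized static structure with $P=Q=M=\log^{k-3}n$.
\end{lemma}
\begin{proof}
Let $k=4$ and $\varphi=\lfloor\frac12\log\log n\rfloor$. Insert the points of
$A$, by decreasing fourth coordinate, into a single set maintained by
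Lemma~\ref{lem:three}. This takes $|A|$ steps. Delete nothing, and index the
blocks of each kind by their right ends. The expected time, and hence the
expected space, is $O(|A|\log n)$. Given $q$, find by binary search the number
$\tau$ of points whose fourth coordinate is at least $q_4$, and probe the
$F$-blocks of time $\tau$. This takes $O(\log n+m_F\log\log n)=O(\log n)$
expected time. Each further coordinate is handled by a binary range tree, which
multiplies all three costs by $O(\log n)$.\qed
\end{proof}

\section{Computing the Layers}
\label{sec:fin}

{\bf Scales.}
The algorithm has two parameters: an integer $\kappa\ge1$ with
$2^\kappa\le\sqrt{\log n}$, and a number $\lambda$ with
$4\kappa\le\lambda\le\log n$. The \emph{scale} with exponent $\ell$ has gap
$g=2^\ell$ and base $F=2^\varphi$, where
$\varphi=\max(\kappa,\lfloor\ell/4\rfloor)$. The next scale has exponent
$\ell+\varphi$, that is, gap $Fg$. We start with $\ell=0$ and stop at the first
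exponent larger than $\lambda$, which gives the \emph{top} scale. There are
$O(\log\log n)$ scales.

The four scales $\ell=0,\kappa,2\kappa,3\kappa$ are \emph{dense}. The scales
with $4\kappa\le\ell\le\lambda$ are \emph{sparse}. A sparse scale has
$\ell/8\le\varphi\le\ell/4$. Hence $F^4\le g$ and $m_F=O((\log n)/\ell)$, and
the sparse exponents grow geometrically. Summing over the sparse scales,
\begin{equation}\label{eq:sums}
 \sum m_F=O\Bigl(\frac{\log n}{\kappa}\Bigr),\qquad
 \sum\log F=O(\lambda),\qquad
 \sum\frac Fg=O(1).
\end{equation}

Every scale has its own boundaries. A dense scale supports probes to its family
$(B_j)$, and a sparse scale supports probes to its family $(C_j)$, each with its
own base. The top scale is treated separately below. One more structure, the
\emph{parent structure}, supports probes with base $2^\kappa$ to the family whose
$j$-th set is layer $j$. Step $t$ processes $q=a_t$ as follows.
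\begin{enumerate}
\item Find $J_g(q)$ for the top scale.
\item Find $J_g(q)$ for all other scales in decreasing order. Use
Lemma~\ref{lem:jump} on the sparse scales and Lemma~\ref{lem:walk} on the dense
ones. Set $\layer(q)=J_1(q)+1$.
\item If $J_1(q)>0$, find a parent by probing set $J_1(q)$ of the parent
structure in every block.
\item Insert $q$ into the parent structure. On every scale apply the rule of
section~\ref{sec:bound}. No probe is needed for this, because $B_j$ covers $q$
exactly when $j\le J_g(q)$.
\end{enumerate}
The layers are correct by Lemma~\ref{lem:bound}(b). By
Lemma~\ref{lem:bound}(a), following parent pointers takes $O(n)$ total time per
scale. On a dense scale $m_F+2F=O((\log n)/\kappa)$. Together with
(\ref{eq:sums}), this shows that a step makes
\begin{equation}\label{eq:probes}
 O\Bigl(\frac{\log n}{\kappa}+\lambda\Bigr)
\end{equation}
probes. The sparse scales are always maintained by Lemma~\ref{lem:blocks}. Their
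families have size $N\le2Fn/g$, so $NF\le2n$. By (\ref{eq:sums}) they need
$O(nM)$ space and total maintenance time
\begin{equation}\label{eq:maint}
 O\Bigl(nP\,\frac{\log n}{\kappa}\Bigr).
\end{equation}

With randomized structures the choice of a parent may be random, and the
boundaries depend on it. This is the reason for a separate parent structure. All
structures use independent random bits. The insertions and probes of the parent
structure are determined by the layers, and hence by the input. Once its bits
are fixed, all parents and boundaries are fixed. From the other structures we
use only whether a probe succeeds. So their insertions and probes are then fixed
as well, and the expected bounds apply to each of them.

{\bf Arbitrary Orders.}
Take $\kappa=1$ and $\lambda=\log n$. The top gap exceeds $n$, so its value
$J_g(q)$ is always $0$. We maintain the dense scales and the parent structure by
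Lemma~\ref{lem:blocks} with $F=2$, in $O(nP\log n)$ time. Adding
(\ref{eq:maint}) and the cost of the probes (\ref{eq:probes}), we obtain the
general reduction.

\begin{theorem}\label{thm:general}
Given a static structure with costs $(P,Q,M)$, the layers of a sequence of $n$
elements, together with parents, can be computed in $O(n(P+Q)\log n)$ time and
$O(nM)$ space. The algorithm is deterministic if the static structure is.
Otherwise the time bound holds in expectation.
\end{theorem}

{\bf Four Dimensions.}
Now the elements are points of $[n]^3$. Take
\[
 \kappa=\lfloor\tfrac12\log\log n\rfloor,\qquad
 \lambda=4\lceil\log^{2/3}n\rceil .
\]
On the top scale we store every point of $B_j$ with weight $j$ in the table of
Lemma~\ref{lem:table}, with base $F=2^{\lambda/4}$. Then $J_g(q)$ is the answer
to one query, or $0$ if the query finds nothing. This takes
$O(m_F^3)=O(\log n)$ expected time. There are at most $n/2^\lambda$ insertions,
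which take $O(n2^{-\lambda/4}\log n)=O(n)$ expected time and space.

On the sparse scales we use the static structure of Lemma~\ref{lem:corner}. It
has $P=\log\log n$ and $M=1$, so (\ref{eq:maint}) is $O(n\log n)$ and the space
is $O(n)$. The four dense scales and the parent structure have base $2^\kappa$
and receive at most one insertion per step. We maintain them by
Lemma~\ref{lem:three}, in $O(n\log n)$ expected time. Every probe takes
$O(\log\log n)$ expected time, and by (\ref{eq:probes}) a step makes
$O(\log n/\log\log n)$ probes. This proves our main result.

\begin{theorem}\label{thm:four}
The layers of maxima of $n$ points in $\mathbb{R}^4$ can be computed by a Las
Vegas algorithm in $O(n\log n)$ expected time and $O(n)$ expected space.
\end{theorem}

{\bf Higher Dimensions.}
For $d\ge5$ we apply Theorem~\ref{thm:general} with the structure of
Lemma~\ref{lem:static} for $k=d-1$.

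\begin{theorem}\label{thm:all}
For every constant $d\ge4$, the layers of maxima of $n$ points in
$\mathbb{R}^d$ can be computed by a Las Vegas algorithm in $O(n\log^{d-3}n)$
expected time and $O(n\log^{d-4}n)$ expected space.
\end{theorem}

The parent pointers give a longest dominance chain within the same bounds.
Mapping each symbol to the vector of its positions, we find a longest common
subsequence of $d\ge4$ permutations of $[n]$ in $O(n\log^{d-3}n)$ expected time.
Mapping a rectangle $[x,x']\times[y,y']$ to the point $(-x,x',-y,y')$, we find
the nesting depths of $n$ distinct axis-parallel rectangles in $O(n\log n)$
expected time.

\section*{Appendix A. Proof of Lemma~\ref{lem:max}}

We proceed in rounds. A round starts with a dyadic interval $D_0$ that contains
the maximum, and with a set of \emph{candidates} among the $v_i$, one of which
attains the maximum. If $|D_0|=1$, we are done. Otherwise we keep a stack of
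candidates $w_1,\ldots,w_k$, initially empty, and intervals
$D_0\supset D_1\supset\cdots\supset D_k$. Each $D_i$ is a half of $D_{i-1}$ and
contains $w_i$.

The operation $\trim(w)$ repeats the following while $w$ lies above $D_k$:
discard $w_k$ and decrease $k$. It stops at $k=0$ at the latest. A round makes
two passes.
\begin{enumerate}
\item For each candidate $w$, call $\trim(w)$. Then discard $w$ if it lies below
$D_k$ or if $|D_k|=1$. Otherwise put $w$ on the stack, with the half of $D_k$
that contains it.
\item For $i=1,2,\ldots$, as long as $i\le k$, call $\trim(w_i)$. Since
$w_i\in D_i$, this removes only entries above $w_i$ in the stack.
\end{enumerate}
A discarded candidate either lies below $D_0$ or is no larger than another
candidate that is still present. So some surviving candidate attains the
maximum. All survivors are on the stack, and in particular $k\ge1$ at the end.

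During the second pass the top interval $D_k$ only grows. Hence at the end no
survivor lies above $D_k$, while $w_k\in D_k$. So $D_k$ contains the maximum. The
next round starts with this interval and the $k$ survivors.

The number of tests and the time of a round are linear in its number of
candidates. A round that leaves $k$ candidates shortens the interval by a factor
$2^k$. Therefore all rounds after the first have at most $b$ candidates in
total, and the cost is $O(m+b)$.\qed

\section*{Appendix B. Space Usage in Lemma~\ref{lem:three}}

Item~2 occupies $O(\varphi)$ words per sampled insertion, which is $O(n)$ in
expectation. The lists of insertions and the stacks occupy $O(n)$ words. At any
moment item~1 is stored for $O(1)$ dyadic intervals of each length $2^h\le n$.
Let $Z_h$ be the largest space that item~1 takes, for all $j$ together, on any
one interval of this length. It suffices to show that $\sum_h\Ex Z_h=O(n)$.

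Put $\theta=\sqrt{n/2^h}$. For an interval $H$ of length $2^h$, let $r_H$ be its
number of sampled insertions. Let $T_H$ be the total length of its conflict
lists that are longer than $\theta s$. The sets $X_j(H)$ without a sampled point
take $O(2^h)$ space, and the other sets have at most $3r_H$ corners. So
\[
 Z_h=O\Bigl(2^h+\theta s\max_H r_H+\sum_H T_H\Bigr).
\]
Each $r_H$ is binomial with mean at most $2^h/s$. The Chernoff bound gives
$\Ex\max_H r_H=O(2^h/s+\log n)$.

For $k>\theta s$ we have
$ke^{-k/(2s)}\le k^2e^{-k/(2s)}/(\theta s)=O(s/\theta)$. A set $A=X_j(H)$
contributes to $T_H$ only if $|A|>s$. By (\ref{eq:cs}) its expected contribution
is then $O((s/\theta)(1+|A|/s))=O(|A|/\theta)$. Hence
$\Ex\sum_HT_H=O(n/\theta)$. Altogether
\[
 \Ex Z_h=O\bigl(\sqrt{n2^h}+\sqrt n\,\log^2n\bigr),
\]
and the sum over all $h\le\log n$ is $O(n)$.\qed

\end{document}
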